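\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pin}{\partial^{-1}}
\newcommand{\D}{\mathcal D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Unconstrained Lax Representations for Matrix Short Pulse Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known Lax representations of matrix Short Pulse Equations (SPE) require algebraic constraints on the fields. A family of Lax representations for two rectangular matrices of arbitrary size, with no constraint, is constructed. It is proved to contain every unconstrained Lax pair of the usual form. Its polynomial members are determined, and among them is a cubic eight-component equation for two arbitrary $2\times2$ matrices. Three compatible Hamiltonian structures and multisoliton solutions are given for the whole family. The four-component Matsuno and Feng equations of Popowicz are reductions, and their bi-Hamiltonian structure, which he left open, is obtained for any number of components. His four-parameter Dimakis--M\"uller-Hoissen--Matsuno system is shown to be bi-Hamiltonian for all values of the parameters.
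\end{abstract}

\section{Introduction}

Sch\"afer and Wayne \cite{SW} proposed the short pulse equation
\begin{equation}\label{SPE}
u_{xt}=u+\tfrac16(u^3)_{xx}
\end{equation}
to describe ultra-short pulses in optical fibres. It has a Lax pair and a hodograph link with the sine-Gordon equation \cite{SS}, and it is bi-Hamiltonian \cite{Br}. Its integrable scalar relatives were classified by Hone, Novikov and Wang \cite{HNW}.

Several systems extend (\ref{SPE}). Dimakis and M\"uller-Hoissen \cite{DMH} and Matsuno \cite{M1} found
\begin{equation}\label{DH}
u_{xt}=u+\tfrac12(uvu_x)_x,\qquad v_{xt}=v+\tfrac12(uvv_x)_x
\end{equation}
and its vector version. Feng \cite{F1} introduced
\begin{equation}\label{Feng}
u_{xt}=u+uu_x^2+\tfrac12(u^2+v^2)u_{xx},\qquad
v_{xt}=v+vv_x^2+\tfrac12(u^2+v^2)v_{xx}.
\end{equation}
Brunelli and Sakovich \cite{BS} gave bi-Hamiltonian structures for both systems. Later Matsuno \cite{M2} studied
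\begin{equation}\label{Mat}
u_{xt}=u+v(uu_x)_x,\qquad v_{xt}=v+u(vv_x)_x
\end{equation}
together with an $n$-component extension.

Popowicz \cite{P} replaced $u,v$ by matrices $U,V$ in the Lax pairs of these three systems. After a linear change of the fields, all his pairs have the form
\begin{equation}\label{shape}
\mathbf X=\lambda\big(K(P_x)+P_x\big),\qquad
\mathbf T=\lambda S(P,P_x)+Q+\frac{1}{4\lambda}J,
\end{equation}
where
\begin{equation}\label{PJ}
P=\begin{pmatrix}0&U\\V&0\end{pmatrix},\qquad
J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
Q=\tfrac12PJ=\tfrac14[P,J],
\end{equation}
and $K$ is block diagonal with $K(0)=J$. None of these pairs allows arbitrary matrices. For (\ref{Feng}) and (\ref{Mat}) the products $UV$ and $U_xV_x$ must be scalar. For (\ref{DH}) one needs $[U_xV_x,UV]=[V_xU_x,VU]=0$. Popowicz derived three four-component systems from these pairs. He found a bi-Hamiltonian structure for one of them, at special values of its parameters, and posed the remaining Hamiltonian structures and the solutions as open problems.

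The condition that $UV$ be scalar is also built into the Lax pair of the coupled complex SPE \cite{F2,FL,CGP}. The multi-component systems of the recent paper \cite{Hori} are likewise coupled through a single scalar form.

In this paper we remove the constraints and answer both questions. We find all unconstrained pairs of the form (\ref{shape}), for all sizes of $U$ and $V$. In general the resulting equations are algebraic in $U_x,V_x$. We prove that this cannot be avoided unless $U$ is a row, a column or a $2\times2$ matrix.

The construction has a known starting point. In suitable coordinates our equations become the non-abelian coupled dispersionless system of Kakuhata and Konno \cite{KK}, a form of the first negative matrix AKNS flow \cite{DMH}. The hodograph transformation we use extends those of \cite{SS,F1,M2}.

Section 2 gives the Lax representation and its uniqueness, and Section 3 the polynomial cases. Section 4 recovers the Feng and Matsuno systems of \cite{P}. Section 5 contains the Hamiltonian structures, Section 6 the third system of \cite{P}, and Section 7 the solutions. The two longer proofs are in the appendices.

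\section{Lax Representation of the Unconstrained Matrix Equation}

Let $U$ be an $m\times n$ and $V$ an $n\times m$ complex matrix, and use the notation (\ref{PJ}). Block diagonal matrices are called even and block off-diagonal matrices odd. We write $Z=Z_\ev+Z_\od$, $\{A,B\}=AB+BA$ and $w=P_x$.

Fix a constant even matrix $\Lambda$ and put
\[
\kappa=\tr\Lambda,\qquad \ell(Z)=\tr(\Lambda ZJ),\qquad F=\tfrac12\tr(\Lambda P^2).
\]
We define an even matrix $R=\diag(R_1,R_2)$ and a scalar $\rho$ as functions of $w$ by
\begin{equation}\label{alg}
R^2+w^2=\rho^2I,\qquad (1-\kappa)\rho+\tr(\Lambda R)=1 .
\end{equation}
At $w=0$, $R=I$, $\rho=1$ the linearization in $(R,\rho)$ is invertible, because it gives $\delta R=\delta\rho\,I$ and then $\delta\rho=0$. So (\ref{alg}) has a unique analytic solution near this point,
\begin{equation}\label{Rexp}
R=\rho\,(I-w^2/\rho^2)^{1/2}=I-\tfrac12w^2+\tfrac12\tr(\Lambda w^2)\,I+O(w^4).
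\end{equation}
We work on this branch. The equations (\ref{alg}) only define $R$ and $\rho$. They impose no relation on $U$ and $V$.

Since $R$ commutes with $w$, the matrix $M=RJ+w$ satisfies
\begin{equation}\label{M}
M^2=\rho^2I,\qquad (1-\kappa)\rho+\ell(M)=1,\qquad M_\od=P_x .
\end{equation}
The Lax representation is
\begin{equation}\label{lax}
\Psi_x=\mathbf X\Psi,\quad \Psi_t=\mathbf T\Psi,\qquad
\mathbf X=\lambda M,\quad \mathbf T=\lambda FM+Q+\frac1{4\lambda}J .
\end{equation}

\begin{theorem}\label{T1}
For all $m,n$ and $\Lambda$, the condition $\mathbf X_t-\mathbf T_x+[\mathbf X,\mathbf T]=0$ is equivalent to
\begin{equation}\label{main}
P_{xt}=\tfrac12\{R,P\}+(FP_x)_x .
\end{equation}
Its solutions satisfy the conservation law $\rho_t=(F\rho)_x$.
\end{theorem}

In blocks, (\ref{main}) reads
\[
U_{xt}=\tfrac12(R_1U+UR_2)+(FU_x)_x,\qquad
V_{xt}=\tfrac12(R_2V+VR_1)+(FV_x)_x,
\]
with $R_1=(\rho^2I-U_xV_x)^{1/2}$ and $R_2=(\rho^2I-V_xU_x)^{1/2}$. The proof rests on the following lemma, which also underlies the Hamiltonian theory.

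\begin{lemma}\label{L1}
Let $Z=[M,Y]$ for some matrix function $Y$, and let $f_x=\ell(Z)$. The variation $\delta P_x=Z_\od-(fP_x)_x$ induces
\begin{equation}\label{var}
\delta M=Z-(fM)_x,\qquad \delta\rho=-(f\rho)_x .
\end{equation}
\end{lemma}

\begin{proof}
We have $\{M,Z\}=[M^2,Y]=0$ and $\{M,(fM)_x\}=2\rho(f\rho)_xI$. Hence the right-hand sides of (\ref{var}) satisfy $\{M,\delta M\}=2\rho\,\delta\rho\,I$. They also give $(1-\kappa)\delta\rho+\ell(\delta M)=\ell(Z)-f_x=0$, and the odd part of $\delta M$ is $\delta P_x$. So they solve the linearization of (\ref{alg}), whose solution is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $[M,J]=4Q_x$, the zero curvature condition is the single equation
\begin{equation}\label{Mt}
M_t=[Q,M]+(FM)_x,\qquad\text{where}\quad [Q,M]=\tfrac12\{R,P\}-\tfrac12(P^2)_xJ .
\end{equation}
Its odd part is (\ref{main}). Conversely, $\ell([Q,M])=-F_x$. Lemma \ref{L1} with $Y=-Q$ and $f=-F$ shows that (\ref{main}) implies both (\ref{Mt}) and $\rho_t=(F\rho)_x$.
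\end{proof}

Now consider any pair (\ref{shape}) with $K$ and $S$ analytic near the origin. The odd part of the coefficient of $\lambda$ in its zero curvature condition is an equation for $P_{xt}$. We call the pair \emph{unconstrained} if, after this equation is used, the rest of the condition holds identically in $P,P_x,P_{xx}$.

\begin{theorem}\label{T2}
For every unconstrained pair (\ref{shape}) there are an even matrix $\Lambda$ and a constant $c$ such that, modulo scalar matrices,
\[
K+P_x=M,\qquad S=(F+c)M .
\]
\end{theorem}

Scalar matrices do not affect the equation for $P$, and $c$ is removed by $x\to x+ct$. Thus (\ref{main}) is the complete list of equations with such a pair. The proof is in Appendix A.

\section{Lax Representation of Cubic Matrix Equations}

For some sizes the square roots in (\ref{main}) disappear. Consider
\begin{equation}\label{cubic}
\begin{aligned}
U_{xt}&=U+\tfrac14\Big[\big(\tr(UV)U_x\big)_x+\tr(U_xV_x)\,U-U_xV_xU-UV_xU_x\Big],\\
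V_{xt}&=V+\tfrac14\Big[\big(\tr(UV)V_x\big)_x+\tr(U_xV_x)\,V-V_xU_xV-VU_xV_x\Big].
\end{aligned}
\end{equation}
This system has the form (\ref{main}) with
\begin{equation}\label{Rcub}
R=I-\tfrac12w^2+\tfrac14\tau I,\qquad \tau=\tr(U_xV_x),\qquad F=\tfrac14\tr(UV).
\end{equation}

\begin{theorem}\label{T3}
The polynomial equations in the family (\ref{main}) are exactly:
\begin{itemize}
\item[(i)] the system (\ref{DH}), for $m=n=1$;
\item[(ii)] the system (\ref{cubic}), for $\min(m,n)=1$ or $m=n=2$.
\end{itemize}
For all other sizes, no polynomial equation has an unconstrained Lax pair of the form (\ref{shape}).
\end{theorem}

\begin{proof}
By symmetry let $m\le n$. For $m=n=1$ and $\kappa=1$ we get $R=I$, which is (i). For (ii) take $\Lambda=\diag(\frac12I_m,0)$. In these sizes $(w^2-\frac12\tau I)^2$ is scalar by the Cayley--Hamilton theorem, so $R^2+w^2$ is scalar for $R$ as in (\ref{Rcub}). If $m=n=2$, then $\kappa=1$ and $\tr R_1=2$. If $m=1$, then $\kappa=\frac12$, $R_1=1-\tau/4$ and $\rho=1+\tau/4$. In both cases (\ref{alg}) holds.

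Conversely, let the map $P\mapsto\frac12\{R,P\}$ be polynomial in $w$. Put $w=sw_0$ with $w_0$ generic. In a suitable basis
\[
w^2=s^2\diag(a_1,\dots,a_m;\,a_1,\dots,a_m,0,\dots,0)
\]
with distinct nonzero $a_i$. The matrix units are then eigenvectors of our map. Its eigenvalues include $r_i=(\rho^2-s^2a_i)^{1/2}$ and, if $n>m$, also $\frac12(r_i+\rho)$. So all $r_i$ are polynomials in $s$, and so is $\rho$ if $n>m$.

For any two of these polynomials, $(r-r')(r+r')$ is a nonzero multiple of $s^2$, while $r+r'=2$ at $s=0$. Hence $r+r'=2$ identically. Three such polynomials would all equal $1$, which is impossible. Therefore $m=1$ or $m=n=2$.

Apart from the case $m=n=1$, the matrix $w^2$ now has two eigenvalues $\alpha,\alpha'$ with $\alpha+\alpha'=\tau$. From $r+r'=2$ and $r^2-r'^2=\alpha'-\alpha$ we get $r=1-\alpha/2+\tau/4$, which is $R$ in (\ref{Rcub}). Comparison with (\ref{Rexp}) gives $F$. If $m=n=1$ and $\kappa\ne1$, then $\rho=(1-\kappa r_1)/(1-\kappa)$ is also a polynomial, and the same argument applies with $\alpha'=0$. The last assertion follows from Theorem \ref{T2}.
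\end{proof}

For $m=n=2$ the system (\ref{cubic}) has eight independent components. We have not found it in the literature. It contains the three scalar systems of the Introduction.

\medskip\noindent When $U=V=\diag(u+v,u-v)$, it is the Feng system (\ref{Feng}).

\medskip\noindent When $U=\diag(2u,0)$ and $V=\diag(2v,0)$, it is the Matsuno system (\ref{Mat}).

\medskip\noindent When $V$ is the adjugate of $U$, it is $U_{xt}=U+\frac12(\det U\;U_x)_x$. This includes (\ref{DH}) and the coupled complex SPE of \cite{F2}.

\medskip\noindent The reduction $V=\pm U^\dagger$ is also allowed. For $m=1$, (\ref{cubic}) is a vector form of (\ref{Mat}), for which we claim no novelty.

\section{Unification of Feng and Matsuno Equations}

Let $E_1,E_2$ be spaces with nondegenerate symmetric bilinear forms $\ip\cdot\cdot$. Choose Clifford matrices $J_i,\Gamma_i(\cdot)$ of size $d_i$, with $\Gamma_i$ linear on $E_i$ and
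\[
J_i^2=I,\qquad \{J_i,\Gamma_i(p)\}=0,\qquad \Gamma_i(p)^2=\ip pp I .
\]
After reordering the basis we may take
\[
J=J_1\oplus J_2,\qquad P=\Gamma_1(p)\oplus\Gamma_2(q),\qquad \Lambda=\frac{I}{2d_1}\oplus\frac{I}{2d_2}.
\]
Then (\ref{alg}) is solved by $R=(1-\sigma)I\oplus(1+\sigma)I$, and (\ref{main}) becomes
\begin{equation}\label{vec}
p_{xt}=(1-\sigma)p+(Fp_x)_x,\qquad q_{xt}=(1+\sigma)q+(Fq_x)_x,
\end{equation}
where
\[
\sigma=\tfrac14\big(\ip{p_x}{p_x}-\ip{q_x}{q_x}\big),\qquad F=\tfrac14\big(\ip pp+\ip qq\big).
\]
This is a Feng system with any number of components.

\medskip\noindent When $E_2=0$, it is the $n$-component equation of \cite{M2}. The choice $\ip pp=4(v_0v_1+v_2v_3)$ gives the four-component Matsuno equation of \cite{P}. The choice $\ip pp=2(f^2+g^2)$ gives its two-component reduction.

\medskip\noindent When $p=v_0+v_1$, $q=(v_0-v_1,v_2,v_3)$, $\ip pp=p^2$ and $\ip qq=(v_0-v_1)^2+4v_2v_3$, we have
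\[
\sigma=v_{0,x}v_{1,x}-v_{2,x}v_{3,x},\qquad F=\tfrac12(v_0^2+v_1^2)+v_2v_3,
\]
and (\ref{vec}) is the four-component Feng equation of \cite{P}.\footnote{In the arXiv text of \cite{P} the terms $v_3(v_2^2)_{xx}$ and $v_2(v_3^2)_{xx}$ lack the factor $\frac12$ which the Lax pair given there requires.}

\medskip\noindent When $p=2(a+c)$, $q=(b,a-c)$, $\ip pp=p^2$ and $\ip qq=8b^2-4(a-c)^2$, it is the three-component Feng equation of \cite{P}.

\section{Bi-Hamiltonian Structure of the Matrix and Vector Equations}

We treat (\ref{main}) and (\ref{vec}) together, in the evolution form
\begin{equation}\label{evol}
P_t=FP_x+\tfrac12\pin\{R,P\}.
\end{equation}
For (\ref{main}), let $\mm$ be the space of all matrices and let $C=I$. For (\ref{vec}), let
\[
\mm=\big(\mathbb CJ_1+\Gamma_1(E_1)\big)\oplus\big(\mathbb CJ_2+\Gamma_2(E_2)\big),\qquad C=\frac{I}{d_1}\oplus\Big(-\frac{I}{d_2}\Big).
\]
The use of opposite signs for the two blocks comes from the treatment of (\ref{Feng}) in \cite{BS}.

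Put $(A,B)=\tr(CAB)$ and $\nu=\tr C$. This form is nondegenerate on $\mm$, and it defines all gradients and adjoints below. Let $L\in\mm$ satisfy $(L,Z)=\ell(Z)$ for $Z\in\mm$. Define
\[
\pi Z=\pin Z_\od-P_x\,\pin\ell(Z),\qquad \pi^*\xi=-\pin\xi+L\,\pin(P_x,\xi).
\]
Let $R'$ and $\rho'$ be the Jacobians of $R$ and $\rho$ with respect to $w\in\mm_\od$, and put
\begin{equation}\label{Om}
\Omega=\partial+\partial R'^*\pin R'\partial-\nu\,\partial\rho'^*\pin\rho'\partial .
\end{equation}
The leading coefficient of $\Omega$ is the identity at $w=0$, so $\Omega$ is an invertible pseudodifferential operator. The Hamiltonian operators and functionals are
\begin{equation}\label{ops}
\begin{aligned}
\D_0&=\Omega^{-1}, & H_0&=\tfrac12\int\tr(CRP^2)\,dx,\\
\D_1&=-\pi\ad_M\pi^*, & H_1&=\tfrac12\int\tr(VU_x)\,dx,\\
\D_2&=-\pi\ad_M\pin\ad_M\pi^*,\qquad & H_2&=\tfrac14\int\tr\big(C(R-\rho I)\big)\,dx .
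\end{aligned}
\end{equation}

\begin{theorem}\label{T4}
For both (\ref{main}) and (\ref{vec}), $\D_0$ and $\D_2$ are compatible Hamiltonian operators and
\[
P_t=\D_0\frac{\delta H_0}{\delta P}=\D_2\frac{\delta H_2}{\delta P}.
\]
For (\ref{main}) we also have $P_t=\D_1\,\delta H_1/\delta P$, and every linear combination of $\D_0,\D_1,\D_2$ is Hamiltonian.
\end{theorem}

The first equality means $\Omega P_t=\delta H_0/\delta P$. Local primitives are chosen to vanish at $P=0$. The proof is in Appendix B.

For (\ref{vec}) we have $\nu=0$, and the contributions of the two blocks of $R$ to (\ref{Om}) cancel. So $\Omega=\partial$, and the first structure is
\[
p_t=\pin\frac{\delta H_0}{\delta p},\qquad q_t=-\pin\frac{\delta H_0}{\delta q},\qquad
H_0=\int\Big[\tfrac12\big(\ip pp-\ip qq\big)-2\sigma F\Big]dx .
\]
The second Hamiltonian is $H_2=-\frac12\int\sigma\,dx$.

To write $\D_2$ without Clifford matrices, give $\mathbb C\oplus E_i$ the product $(z,p)\cdot(z',p')=zz'+\ip p{p'}$. The Clifford relations imply
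\begin{equation}\label{cliff}
[A,[B,D]]=4(A\cdot B)D-4(A\cdot D)B .
\end{equation}
Write $(a\wedge b)c=(b\cdot c)a-(a\cdot c)b$. For $\xi_1=\delta H/\delta p$ and $\xi_2=\delta H/\delta q$ put
\[
\mu_1=(1-\sigma,p_x),\quad \mu_2=(1+\sigma,q_x),\quad
\eta_i=\Big(\tfrac12\pin\big(\ip{p_x}{\xi_1}+\ip{q_x}{\xi_2}\big),\,-\pin\xi_i\Big),
\]
\[
(z_i,\zeta_i)=4(-1)^{i+1}\big(\pin(\mu_i\wedge\eta_i)\big)\mu_i .
\]
Then
\[
\D_2\begin{pmatrix}\xi_1\\ \xi_2\end{pmatrix}=
\begin{pmatrix}\pin\zeta_1-\frac12p_x\pin(z_1+z_2)\\[2pt] \pin\zeta_2-\frac12q_x\pin(z_1+z_2)\end{pmatrix}.
\]
With the substitutions of Section 4, these formulas give the bi-Hamiltonian structures of the four-component Matsuno equation and of the three- and four-component Feng equations. For $\dim E_1=\dim E_2=1$, the operator $\D_0$ and the two Hamiltonians agree with those of \cite{BS} up to constant factors.

\section{The Four-Parameter Dimakis--M\"uller-Hoissen--Matsuno Equation}

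The remaining system of \cite{P} is
\[
U_{xt}=U+\tfrac14(U_xVU+UVU_x)_x,\qquad V_{xt}=V+\tfrac14(V_xUV+VUV_x)_x,
\]
where $s_3\neq0$ and
\[
U=\begin{pmatrix}u_1&u_2\\ s_1u_1+s_2u_2&s_3u_1+s_4u_2\end{pmatrix},\quad
V=\begin{pmatrix}u_3&u_4\\ \frac{(s_2s_3-s_1s_4)u_4-s_1u_3}{s_3}&\frac{u_3+s_4u_4}{s_3}\end{pmatrix}.
\]
It was shown there to be bi-Hamiltonian for $s_1=0$, $s_2=1$. Put
\[
G=\begin{pmatrix}1&0\\ s_1&s_3\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}0&1\\ s_2s_3-s_1s_4&s_1+s_4\end{pmatrix}.
\]
The system is invariant under $(U,V)\to(u,v)=(UG^{-1},GV)$, and multiplication gives
\[
u=u_1I+\frac{u_2}{s_3}(\Sigma-s_1I),\qquad v=u_3I+u_4\Sigma .
\]
So $u$ and $v$ satisfy (\ref{DH}) in the commutative algebra spanned by $I$ and $e=\Sigma-\frac12(s_1+s_4)I$. Here
\[
e^2=\tfrac14\Delta I,\qquad \Delta=(s_1-s_4)^2+4s_2s_3 .
\]
When $\Delta\ne0$, the eigenvalues $(u_\pm,v_\pm)$ satisfy two independent copies of (\ref{DH}). When $\Delta=0$, the system is (\ref{DH}) together with its linearization.

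Let $\theta(a)$ be the coefficient of $e$ in $a$. The form $\theta(ab)$ is nondegenerate for every $\Delta$, and we use it to define gradients.

\begin{theorem}
For all values of the parameters, the system is bi-Hamiltonian with the operators
\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}u_x\pin u_x&2\pin+u_x\pin v_x\\ 2\pin+v_x\pin u_x&v_x\pin v_x\end{pmatrix}
\]
and the respective Hamiltonians $\int\theta\big(u\pin v+\frac18u^2(v^2)_x\big)dx$ and $\frac12\int\theta(uv)\,dx$.
\end{theorem}

\begin{proof}
For scalar $u,v$, with $\theta$ omitted, this is the bi-Hamiltonian structure of (\ref{DH}) found in \cite{BS}. If $\Delta\ne0$, then $\theta(a)=(a_+-a_-)/\sqrt\Delta$, so our structure is a direct sum of two rescaled copies of theirs. In the basis $I,e$, the equations of motion and the Jacobi identity for the pencil are polynomial in $\Delta$. They therefore hold for $\Delta=0$ as well.
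\end{proof}

\section{Soliton Solutions}

Suppose that $K(y,t)$ is even, $P(y,t)$ is odd, and $N=K_y+P_y$ satisfies
\begin{equation}\label{CD}
N^2=I,\qquad N_t=[Q,N],\qquad K_t=-\tfrac12P^2J .
\end{equation}
This is the system of \cite{KK} with $N$ restricted to involutions. Define
\begin{equation}\label{hod}
x=(1-\kappa)y+\ell(K).
\end{equation}
Then $x_t=-F$. Where $x_y\ne0$, the quantities $\rho=1/x_y$ and $M=\rho N$ satisfy (\ref{M}). At fixed $y$ we have $\rho_t=\rho F_x$, and the derivative $\partial_t$ at fixed $y$ equals $\partial_t-F\partial_x$ at fixed $x$. So $N_t=[Q,N]$ becomes (\ref{Mt}). Hence $P$ solves (\ref{main}), with $R=M_\ev J$.

We solve (\ref{CD}) by a binary Darboux transformation. This method is well known for coupled dispersionless and negative AKNS equations; see \cite{DMH,Ha,Ri,neg} for closely related formulas. We include a direct check.

Let $A,B$ be constant invertible $k\times k$ matrices with no common eigenvalue, and put $\mathcal E_A=\exp(yA^{-1}+tA/4)$. Take constant matrices $\phi_1,\phi_2,\chi_1,\chi_2$ of sizes $m\times k$, $n\times k$, $k\times m$, $k\times n$. Define $\phi$, $\chi$ and $\Theta$ by
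\[
\phi=\begin{pmatrix}\phi_1\mathcal E_A\\ \phi_2\mathcal E_A^{-1}\end{pmatrix},\qquad
\chi=\big(\mathcal E_B^{-1}\chi_1,\ \mathcal E_B\chi_2\big),\qquad
B\Theta-\Theta A=\chi\phi .
\]

\begin{theorem}
Put $W=\phi\,\Theta^{-1}\chi$. Wherever $\det\Theta\neq0$ and $x_y\neq0$, the formulas
\[
P=W_\od,\qquad x=y+\tr(\Lambda WJ)
\]
give a solution of (\ref{main}) in parametric form, with $R=(I+W_{\ev,y}J)/x_y$.
\end{theorem}

\begin{proof}
The Sylvester equation for $\Theta$ has a unique solution, so differentiating it gives
\[
\Theta_y=B^{-1}\chi J\phi A^{-1},\qquad \Theta_t=-\tfrac14\chi J\phi .
\]
It also shows that $g=I-\phi\Theta^{-1}B^{-1}\chi$ has the inverse $I+\phi A^{-1}\Theta^{-1}\chi$, and that
\[
\phi A\Theta^{-1}\chi=W_1-W^2,\qquad \phi A\Theta^{-1}B^{-1}\chi=Wg,\qquad\text{where } W_1=\phi\Theta^{-1}B\chi .
\]
Differentiating $W$ and $g$, and using $[W,J]=4Q$, we find
\[
J+W_y=gJg^{-1},\qquad g_t=Qg,\qquad W_t=\tfrac14[J,W_1]+QW .
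\]
The even part of $W_t$ is $QP=-\frac12P^2J$. So (\ref{CD}) holds with $K=yJ+W_\ev$.
\end{proof}

Far from $P_x=0$, this $R$ may lie on another branch of (\ref{alg}). For the system (\ref{cubic}) there is no such ambiguity. If $m=n=2$, then $\tr R_1=\tr R_2=2$, and the Cayley--Hamilton theorem gives (\ref{Rcub}). If $m=1$, the same formula follows because $\rho I+M$ has rank one. The choice $B=-A^\dagger$, $\chi=\phi^\dagger$ gives $V=U^\dagger$, and $x$ is real if $\Lambda$ is Hermitian.

For the vector system (\ref{vec}), the equations (\ref{CD}) split into two independent copies of
\begin{equation}\label{vcd}
p_{yt}=z_yp,\qquad z_t=-\tfrac12\ip pp,\qquad z_y^2+\ip{p_y}{p_y}=1 .
\end{equation}
Hence any two solutions $(p,z_1)$ and $(q,z_2)$ of (\ref{vcd}), in $E_1$ and $E_2$, solve (\ref{vec}) with $x=\frac12(z_1+z_2)$. For scalar $p$ and $q$ this is the construction of \cite{F1}.

For $\ip gg=\sum_{j<k}c_{jk}g_jg_k$, Pfaffian multisoliton solutions of the Hirota equations
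\[
D_yD_tf\cdot g=fg,\qquad D_t^2f\cdot f=\tfrac12\ip gg
\]
are given in \cite{M1} and \cite[Theorem 1]{FMO}. They solve the first two equations (\ref{vcd}) with $p=g/f$ and $z=y-2(\ln f)_t$. These two equations make $z_y^2+\ip{p_y}{p_y}$ independent of $t$, and the soliton asymptotics fix its value at $1$. The form $(v_0-v_1)^2+4v_2v_3$ is of the required type in a basis of isotropic vectors. Combining such a solution with a multisoliton of the scalar equation (\ref{vcd}) gives multisolitons of the four-component Feng equation.

\section{Conclusion}

The matrix SPE does not need constraints on its fields. The equation (\ref{main}) has a Lax representation for matrices of any size, and it is the only such equation with a pair of the form (\ref{shape}). It is tri-Hamiltonian and has explicit multisoliton solutions. It can be polynomial only for rows, columns and $2\times2$ matrices. All three four-component systems of \cite{P} are bi-Hamiltonian, for all values of their parameters.

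Theorems \ref{T2} and \ref{T3} do not cover Lax pairs with a different dependence on $\lambda$. The Hamiltonian results hold in the usual formal calculus of nonlocal operators. We have not studied the Cauchy problem for (\ref{main}).

\section*{Appendix A. Classification of unconstrained Lax pairs}

We work modulo scalar matrices, in the simple Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ is the even and $\mathfrak p$ the odd part. The algebra $\mathfrak k=[\mathfrak p,\mathfrak p]$ is reductive with centre $\mathbb CJ$, and $\ad_J^2=4$ on $\mathfrak p$.

In this appendix $M=K(w)+w$ is unknown. The tangent space of this graph is
\[
\mathcal Y_w=\{Z:\ Z_\ev=K'(w)Z_\od\}.
\]
The zero curvature condition consists of $[M,S]=0$ and $M_t=S_x+[Q,M]$. Since $P$, $w$ and $w_x$ are arbitrary, it requires
\[
\text{(a)}\ [M,S]=0,\qquad
\text{(b)}\ S_wh\in\mathcal Y_w\ \text{ for all } h\in\mathfrak p,\qquad
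\text{(c)}\ S_Pw+[Q,M]\in\mathcal Y_w,
\]
where $S_w$ and $S_P$ are the partial differentials.

\medskip\noindent\emph{Step 1: the value of $S$ at $w=0$.}
At $w=0$, condition (c) says $P\in\mathcal Y_0$, so $K'(0)=0$. Expand
\[
K=J+K_2(w,w)+\dots,\qquad S=\beta+B_1w+B_2(w,w)+\dots,
\]
where $K_2,B_2$ are symmetric and $\beta,B_1,B_2$ depend on $P$. At order zero, (a) shows that $\beta$ is even and (b) shows that $B_1w$ is odd. At order one, (a) gives $[B_1w,J]=-[\beta,w]$. The even parts of (a) at order two, and of (b) and (c) at order one, give
\begin{gather}
[K_2(w,w),\beta]+[w,B_1w]=0,\label{A1}\\
B_2(w,h)_\ev=K_2(w,B_1h),\label{A2}\\
\beta'(P)w=2b(w,P),\qquad\text{where}\quad b(w,h)=K_2(w,h)+\tfrac18[w,[h,J]].\label{A3}
\end{gather}
The map $b$ is symmetric, so $\beta(P)=\beta(0)+b(P,P)$.

We have $[\beta,[w,[w,J]]]=2[w,[[\beta,w],J]]=-8[w,B_1w]$, so (\ref{A1}) becomes $[b(w,w),\beta]=0$. By (\ref{A2}), $K_2(w,B_1h)$ is symmetric in $w$ and $h$. Hence
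\[
b(w,B_1h)-b(h,B_1w)=-\tfrac18\big([w,[\beta,h]]-[h,[\beta,w]]\big)=-\tfrac18[\beta,[w,h]] .
\]
Let $\mathfrak b$ be the span of the values of $b$. We have shown that $[\beta(P),\mathfrak b]=0$ and $[\beta(P),\mathfrak k]\subset\mathfrak b$ for all small $P$. The differences $\beta(P)-\beta(0)$ span $\mathfrak b$. So $\mathfrak b$ is an abelian ideal of $\mathfrak k$, and therefore it is central. The centre meets $[\mathfrak k,\mathfrak k]$ only in zero, so $[\beta(P),\mathfrak k]=0$. Thus
\[
\beta=\big(c+\gamma(P,P)\big)J
\]
for a constant $c$ and a symmetric bilinear form $\gamma$.

\medskip\noindent\emph{Step 2: $S$ is proportional to $M$.}
For fixed $P$, the difference $S-(c+\gamma(P,P))M$ satisfies (a) and (b) and vanishes at $w=0$. Its lowest homogeneous term in $w$ is even by (a) and odd by (b). So the difference is zero.

\medskip\noindent\emph{Step 3: $M$ lies in the cone over the orbit of $J$.}
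Condition (c) now says
\begin{equation}\label{A4}
2\gamma(P,w)M+[Q,M]\in\mathcal Y_w .
\end{equation}
These vectors are linear in $P$ and equal $P$ at $w=0$, so they span $\mathcal Y_w$ for small $w$. Integrating along rays from $w=0$ gives $M=\rho N$, where $\rho$ is a scalar and $N$ is conjugate to $J$.

The odd part $N_\od=w/\rho$ is a local coordinate on the orbit of $J$. We may therefore regard $f=1/\rho$ as a function on the orbit near $J$. By (\ref{A4}), its derivative along the vector field $N\mapsto[Q,N]$ is
\begin{equation}\label{A5}
df([Q,N])=-2\gamma(P,N_\od).
\end{equation}

\medskip\noindent\emph{Step 4: the normalization.}
The algebra $\mathfrak g$ acts on functions on the orbit and preserves the finite-dimensional space of linear functions of $N$. The elements $\xi\in\mathfrak g$ for which $\xi\cdot f$ is linear form a subalgebra. By (\ref{A5}) it contains $\mathfrak p$, so it is all of $\mathfrak g$.

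Thus $\xi\mapsto\xi\cdot f$ is a 1-cocycle with values in the linear functions. By Whitehead's lemma, the first cohomology of a semisimple Lie algebra in a finite-dimensional module vanishes. So there is a linear function $\ell$ such that $f-\ell$ is invariant, and hence constant.

By (\ref{A5}), $df=0$ at $J$. So $\ell$ vanishes on $\mathfrak p$, and $\ell(Z)=\tr(\Lambda ZJ)$ for an even matrix $\Lambda$. Since $f(J)=1$, we obtain $f=1-\kappa+\ell(N)$.

Represent $N$ by a matrix conjugate to $J$. Then $M=\rho N$ satisfies (\ref{M}), so it is the matrix of Section 2. Finally, $\ell([Q,N])=-\frac12\tr(\Lambda\{P,N_\od\})$, and (\ref{A5}) gives $\gamma(P,P)=F$. This proves Theorem \ref{T2}.

\section*{Appendix B. Hamiltonian operators and the Jacobi identity}

We treat $\pin$ as a formal pseudodifferential operator. In trilinear identities it acts only on expressions that contain one or two of the three test functions, and total derivatives integrate to zero. De Sole and Kac \cite{DSK} made this calculus rigorous for rational operators, whose entries are ratios of differential operators. We use the following theorem of theirs: \emph{an invertible skew-adjoint rational matrix pseudodifferential operator defines a closed 2-form if and only if its inverse satisfies the Jacobi identity.}

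The idea is to pull back the inverse of the standard affine Poisson pencil $\partial-\varepsilon\ad_M$. Restricting closed forms in this way is classical \cite{Do}. The form $\omega_1$ below is an analogue of the Marsden--Weinstein form on curves \cite{MW}.

In both cases of Section 5 we have $J,M\in\mm$ and $[\mm,[\mm,\mm]]\subset\mm$; for (\ref{vec}) this follows from (\ref{cliff}). The matrix $C$ commutes with $\mm$, so the form $(\cdot,\cdot)$ is invariant. From $M^2=\rho^2I$ we get two facts.
\begin{itemize}
\item[(i)] $(M,\delta M)=\nu\rho\,\delta\rho$ for every variation.
\item[(ii)] If $Y\in\mm$ is orthogonal to $\ad_M^2\mm$, then $[M,Y]=0$. Indeed $\ad_M^2Y=0$, and $\ad_M^3=4\rho^2\ad_M$.
\end{itemize}

\medskip\noindent\emph{Closed forms.}
Let $\delta_a$ denote the variation $\delta P=a$, and put $\nabla=\partial-\varepsilon\ad_M$. Consider the skew form
\[
\omega(a,b)=\int\Big[(\nabla^{-1}\delta_aM,\delta_bM)-\nu(\pin\delta_a\rho)\,\delta_b\rho\Big]dx .
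\]
It is the pull-back, under the local map $P\mapsto(M,\rho)$, of the same expression in free variables $M$ and $\rho$. So it suffices to prove closedness in these variables.

The second term has constant coefficients. For the first, take test functions $A_1,A_2,A_3$ and put $\Phi_i=\nabla^{-1}A_i$. The variation $\delta M=A_3$ gives $\delta\Phi_1=\varepsilon\nabla^{-1}[A_3,\Phi_1]$. Hence
\[
\delta\int(\Phi_1,A_2)\,dx=-\varepsilon\int(\nabla\Phi_3,[\Phi_1,\Phi_2])\,dx .
\]
The cyclic sum is $-\varepsilon\int\partial(\Phi_3,[\Phi_1,\Phi_2])\,dx=0$, so $\omega$ is closed.

Put $\mathcal N=\ad_M\pin$. Then $\omega=\sum_k\varepsilon^k\omega_k$, where
\[
\omega_0(a,b)=\int(a,\Omega b)\,dx,\qquad
\omega_k(a,b)=\int(\pin\mathcal N^k\delta_aM,\delta_bM)\,dx\quad(k\ge1).
\]
Every $\omega_k$ is skew and closed.

\medskip\noindent\emph{Recursion operators.}
Let $Z=[M,Y]\in\mm$ and $f=\pin\ell(Z)$. By Lemma \ref{L1}, the variation $\delta P=\pi Z$ induces (\ref{var}). By (i), the terms with $f$ drop out of $\omega_0$, so
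\begin{equation}\label{B1}
\omega_0(\pi Z,b)=\int(\pin Z,\delta_bM)\,dx .
\end{equation}
Define $\mathcal R_ka=\pi\mathcal N^k\delta_aM$. Here $k\geq1$ is arbitrary for (\ref{main}) and even for (\ref{vec}), so that $\mathcal N^k$ preserves $\mm$. Since $\mathcal N(fM)_x=[M,fM]=0$, we have $\mathcal R_j\mathcal R_k=\mathcal R_{j+k}$. By (\ref{B1}), $\omega_0(\mathcal R_ka,b)=\omega_k(a,b)$. By skewness, the operator of $\omega_k$ is therefore $\Omega\mathcal R_k$.

The identity (\ref{B1}) can also be written as
\[
\int\big(Z,\ \pi^*\Omega b+\pin\delta_bM\big)\,dx=0 .
\]
By (ii) this gives $\mathcal N\delta_bM=-\ad_M\pi^*\Omega b$. Hence $\mathcal R_k=\D_k\Omega$ for $k=1,2$.

\medskip\noindent\emph{Jacobi identity and compatibility.}
Let $\varepsilon_1,\varepsilon_2$ be constants, with $\varepsilon_1=0$ in the case (\ref{vec}). The operator $\mathcal R_k$ has order at most $-k$. So the rational operator
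\[
\Omega\,(1-\varepsilon_1\mathcal R_1-\varepsilon_2\mathcal R_2)^{-1}
\]
is a series in $\Omega$ and the $\Omega\mathcal R_k$ with constant coefficients, with finitely many terms in each order. It is therefore skew-adjoint and closed. By the theorem quoted above, its inverse $\D_0-\varepsilon_1\D_1-\varepsilon_2\D_2$ is Hamiltonian. The Jacobi identity is homogeneous and quadratic in the operator, so every linear combination is Hamiltonian.

\medskip\noindent\emph{Equations of motion.}
The equation (\ref{evol}) is $P_t=\pi[Q,M]$. Using (\ref{Mt}) and (i), we get
\begin{align*}
\omega_0(a,P_t)&=\int(\pin\delta_aM,[Q,M])\,dx\\
&=\tfrac12\int\tr\Big(C\big(a\{R,P\}+\delta_aR\,P^2\big)\Big)dx=\delta_aH_0 .
\end{align*}
This is $\Omega P_t=\delta H_0/\delta P$.

For (\ref{main}) we have $\delta H_1/\delta P=-Q_x$ and $(P_x,Q_x)=\frac12\tr(w^2J)=0$. Hence $\pi^*\delta H_1/\delta P=Q$, and $\D_1\,\delta H_1/\delta P=\pi[Q,M]$.

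The density of $H_2$ is $h(w)=\frac14\big((J,M)-\nu\rho\big)$. Let $h'$ be its gradient in $w$. Then $\delta H_2/\delta P=-\partial h'$, and
\[
\eta:=\pi^*\frac{\delta H_2}{\delta P}=h'+\big(h-(w,h')\big)L .
\]
Take $Z\in\ad_M^2\mm$. As in Lemma \ref{L1}, the pointwise variation $\delta w=Z_\od-\ell(Z)w$ induces $\delta M=Z-\ell(Z)M$ and $\delta\rho=-\ell(Z)\rho$. Therefore
\[
(h',Z_\od)-\ell(Z)(h',w)=\tfrac14(J,Z)-\ell(Z)h,
\]
which is $(\eta-\frac14J,Z)=0$. By (ii), $[M,\eta]=\frac14[M,J]=Q_x$. Hence $\D_2\,\delta H_2/\delta P=-\pi[M,Q]=P_t$. This proves Theorem \ref{T4}.

\end{document}
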